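\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremAlphabet}{Theorem}
\renewcommand{\thetheoremAlphabet}{\Alph{theoremAlphabet}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\teich}{\mathcal{T}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\Sq}{\mathtt{Sq}^{\infty}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gromov}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Rigidity at infinity without invertibility]
{Rigidity at infinity of Teichm\"uller space without invertibility}
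\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyachi proved that an invertible asymptotically conservative mapping of Teichm\"uller space is close at infinity to an isometry. We show that invertibility is automatic, and that the target may be any Teichm\"uller space of no larger dimension. For closed surfaces and punctured spheres we also discard one of the two implications that define these mappings: a continuous self-mapping which preserves divergence of the Gromov product either has degree zero or is visually indistinguishable from an isometry. Without continuity, rigidity follows from a condition on finitely many rays. On these surfaces, a self-mapping of nonzero degree of the space of projective measured laminations which preserves vanishing of the intersection number is therefore a mapping class.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
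Let $S$ be a connected orientable surface of genus $g$ with $p$ punctures, with negative Euler characteristic, and put $\cx(S)=3g-3+p$. We give the Teichm\"uller space $\teich(S)$ the Teichm\"uller distance $d_T$ and fix a base point $x_0$. The Gromov products of points and of sequences are
$$
\gromov{x}{y}=\tfrac12\bigl(d_T(x_0,x)+d_T(x_0,y)-d_T(x,y)\bigr),
\qquad
\gromov{\bx}{\by}=\liminf_{k,l\to\infty}\gromov{x_k}{y_l}.
$$
In a Gromov hyperbolic space the condition $\gromov{\bx}{\by}=\infty$ only records the topology of the boundary. Miyachi \cite{Mi} discovered that in Teichm\"uller space it determines the isometry group. His theorem concerns mappings that preserve this condition, preserve its negation, and have an inverse at infinity. In this paper we ask how many of these three requirements are needed.

\subsection{Definitions}
We use the terminology of \cite{Mi}. Let $\Sq$ be the set of sequences $\bx$ with $\gromov{\bx}{\bx}=\infty$, and let
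$$
\Vis(\bx)=\{\by\in\Sq\mid\gromov{\by}{\bx}=\infty\}
$$
be the set of sequences \emph{visually indistinguishable} from $\bx$. Consider the following conditions on a mapping $\omega\colon\teich(S)\to\teich(S')$, in which $\bx$ and $\bz$ range over all unbounded sequences.
\begin{itemize}
\item[(AC1)] If $\bz\in\Vis(\bx)$, then $\omega(\bz)\in\Vis(\omega(\bx))$.
\item[(AC2)] If $\omega(\bz)\in\Vis(\omega(\bx))$, then $\bz\in\Vis(\bx)$.
\end{itemize}
The mapping is \emph{weakly asymptotically conservative} if (AC1) holds, and \emph{asymptotically conservative} if both hold. Mappings $\omega_1,\omega_2$ are \emph{close at infinity} if $\Vis(\bx)=\Vis(\by)$ implies $\Vis(\omega_1(\bx))=\Vis(\omega_2(\by))$ for $\bx,\by\in\Sq$. An asymptotically conservative mapping is \emph{invertible} if it has an asymptotically conservative two-sided inverse up to closeness at infinity. Isometries are always surjective, and homeomorphisms of surfaces may reverse orientation.

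\subsection{Results}
By \cite[\S\S9.3--9.4]{Mi}, if $\cx(S)\ge2$, every invertible asymptotically conservative self-mapping of $\teich(S)$ is close at infinity to a unique isometry. The closeness classes thus form a group isomorphic to the automorphism group of the complex of curves $\X(S)$.

\subsubsection*{Rigidity without invertibility}
The third requirement can always be dropped.

\begin{theoremAlphabet}[Automatic invertibility]\label{thm:A}
Suppose $\cx(S)\ge2$ and $\cx(S')\le\cx(S)$. Every asymptotically conservative mapping $\teich(S)\to\teich(S')$ is close at infinity to a unique isometry. In particular it is invertible, and $\cx(S')=\cx(S)$.
\end{theoremAlphabet}

The bound on $\cx(S')$ is optimal for every $S$ (\S\ref{subsec:ex1}). By Theorem \ref{thm:A}, the monoid of \emph{all} asymptotically conservative self-mappings, modulo closeness at infinity, is $\mathrm{Aut}(\X(S))$. For Teichm\"uller space this answers the question at the end of \cite[\S2.7]{Mi}. For $\cx(S)\ge2$ it also removes the invertibility hypothesis from the theorem on rough homotheties in \cite[\S9.5]{Mi}.

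\subsubsection*{One-sided rigidity}
Our main result dispenses with (AC2) as well. Something must replace it, since $\teich(S)$ can be collapsed onto a ray. It turns out that very little is needed.

Let $S$ be either a closed surface of genus $g\ge2$, and put $n=2g+2$, or a sphere with $n\ge5$ punctures. A \emph{filling chain} is a sequence of curves $c_1,\dots,c_{n-2}$ of the following kind. On a closed surface, consecutive curves meet once and the others are disjoint. On a sphere, the curves surround the consecutive edges of an embedded path through $n-1$ punctures. For a curve $c$, let $\mathbf r(c)$ be the sequence of points at integer times on the Teichm\"uller ray from $x_0$ that pinches $c$.

\begin{theoremAlphabet}[One-sided rigidity]\label{thm:B}
Let $S$ be a closed surface of genus at least two or a sphere with at least five punctures. For a weakly asymptotically conservative mapping $\omega\colon\teich(S)\to\teich(S)$, the following are equivalent.
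\begin{enumerate}
\item There is an isometry $\xi$ with $\Vis(\xi(\bx))\subset\Vis(\omega(\bx))$ for all $\bx\in\Sq$.
\item For at least one filling chain, $\bigcap_{j=1}^{n-2}\Vis(\omega(\mathbf r(c_j)))=\emptyset$.
\end{enumerate}
If $\omega$ is continuous, then it is proper, and these are also equivalent to
\begin{enumerate}
\setcounter{enumi}{2}
\item $\deg\omega\ne0$.
\end{enumerate}
The isometry $\xi$ is unique, and $\gromov{\omega(x)}{\xi(x)}\to\infty$ as $x\to\infty$. In the continuous case, $\deg\omega=\deg\xi=\pm1$.
\end{theoremAlphabet}

The inclusion in (1) cannot be improved to an equality, and the chain in (2) cannot be replaced by an arbitrary filling set of curves (\S\S\ref{subsec:ex2}--\ref{subsec:ex3}).

\begin{corollary}[Homeomorphisms]\label{cor:homeo}
Let $S$ be as in Theorem \ref{thm:B}. If a self-homeomorphism $\omega$ of $\teich(S)$ satisfies either {\rm(AC1)} or {\rm(AC2)}, then $\gromov{\omega(x)}{\xi(x)}\to\infty$ as $x\to\infty$ for some isometry $\xi$.
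\end{corollary}

\begin{corollary}[Mappings of laminations]\label{cor:PML}
Let $S$ be as in Theorem \ref{thm:B}, and let $f$ be a continuous self-mapping of the sphere $\PML(S)$ of projective measured laminations such that $i(\lambda,\mu)=0$ implies $i(f(\lambda),f(\mu))=0$. Then either $\deg f=0$, or $f$ is induced by a homeomorphism of $S$.
\end{corollary}

We do not know whether the degree criterion holds for punctured surfaces of positive genus, apart from the twice-punctured torus, which has the same Teichm\"uller space as the five-punctured sphere. For the other such surfaces we prove only Theorem \ref{thm:A}.

\subsubsection*{Relation to earlier work}
Quasi-isometries of $\teich(S)$ are rigid by Eskin--Masur--Rafi \cite{EMR} and Bowditch \cite{Bo}, but our mappings need not be coarsely Lipschitz. Papadopoulos \cite{Pa} and Ohshika \cite{Oh} studied homeomorphisms of the space of unmeasured laminations. The closest result to Corollary \ref{cor:PML} is due to Ohshika and Papadopoulos \cite{OP}. They treat closed surfaces, and assume that $f$ is a homeomorphism and that the implication holds in both directions.

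For the complex of curves, the automorphism theorems of \cite{Iv,Lu} have been extended to locally injective maps \cite{Sh,AL1} and to maps that collapse no edge \cite{He}. Theorem \ref{thm:A} is a short deduction from Shackleton's theorem \cite{Sh} and Miyachi's description of null sets. These results do not give Theorem \ref{thm:B}, where the simplicial map that arises may a priori collapse edges.

Instead we use the degree to show that this map is nonzero on homology. Here we rely on Gabai's theorem on ending laminations \cite{Ga}. The generators of Broaddus \cite{Br} and Birman--Broaddus--Menasco \cite{BBM} then supply a chain with filling image. An Euler characteristic count shows that the image is again a chain. Finally, compactness at infinity prevents the map from folding around every such chain, and one unfolded configuration determines the map.

\subsection{Plan of this paper}
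In \S\ref{sec:relations} we pass from mappings to relations between laminations. Theorem \ref{thm:A} is proved in \S\ref{sec:A}. In \S\ref{sec:necklaces} and \S\ref{sec:onechain} we derive rigidity from a single chain. In \S\ref{sec:degree} we treat the degree and prove Theorem \ref{thm:B} and its corollaries. Examples are given in \S\ref{sec:examples}.

\section{Relations at infinity}\label{sec:relations}

\subsection{Laminations}
We fix a complete hyperbolic metric of finite area on $S$, and identify measured foliations with compactly supported measured geodesic laminations. A \emph{curve} is a simple closed geodesic, also regarded as a point of $\PML=\PML(S)$. The mapping class group orbit of any curve is dense in $\PML$ \cite{FLP}.

Two laminations \emph{cross} if they intersect transversely. For a set $A$ of laminations, let $\N(A)\subset\PML$ consist of the laminations that cross no member of $A$. We say that $A$ \emph{fills} if $\N(A)=\emptyset$. Every curve $\alpha$ satisfies $\N(\N(\alpha))=\{\alpha\}$.

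A \emph{piece} is a minimal component of the support of a measured lamination. Let $A$ be a finite set of pieces that is connected under crossing. It lies in a smallest connected subsurface $F(A)$ with geodesic boundary, which degenerates to a curve if $A$ is a single curve. A piece that is not in $A$ and crosses no member of $A$ misses the interior of $F(A)$. In particular, a piece that crosses $\partial F(A)$ crosses a member of $A$.

\subsection{Directions and the Gromov product}
For $\lambda\in\PML$, let $r_\lambda$ be the Teichm\"uller ray from $x_0$ along which $\ext_{r_\lambda(t)}(\lambda)=e^{-2t}\ext_{x_0}(\lambda)$. Adding the endpoint $\lambda$ to each ray compactifies $\teich=\teich(S)$ to a closed ball $\overline{\teich}=\teich\cup\PML$. Convergence to a lamination always refers to this ball. We denote a homeomorphism of surfaces and the maps it induces by the same letter.

\begin{lemma}[Miyachi]\label{lem:gromov}
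Let $h\colon S\to S'$ be a homeomorphism. If $\bx$ converges to $\lambda\in\PML(S)$ and $\by$ converges to $\mu\in\PML(S')$, then $\gromov{h(\bx)}{\by}=\infty$ if and only if $i(h(\lambda),\mu)=0$.
\end{lemma}

\begin{proof}
The function $\exp(-2\gromov{\cdot}{\cdot})$ extends to a continuous symmetric function $I$ on the square of the Gardiner--Masur compactification. That compactification contains $\PML$, where $I$ has the same zeros as the intersection number \cite[\S6]{Mi}. If a sequence converges to a Gardiner--Masur boundary point $a$, and its directions from some base point converge to $\nu$, then $I(a,\cdot)$ and $I(\nu,\cdot)$ have the same zeros \cite[Theorem 7.1]{Mi}.

The directions of $h(\bx)$ from $h(x_0)$ converge to $h(\lambda)$. So for any Gardiner--Masur accumulation points $a$ of $h(\bx)$ and $b$ of $\by$,
$$
I(a,b)=0\iff I(h(\lambda),b)=0\iff i(h(\lambda),\mu)=0 .
$$
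The lemma follows by compactness.
\end{proof}

\subsection{The relation of a mapping}
For $R\subset\PML(S)\times\PML(S')$, write $R(\lambda)=\{\lambda'\mid(\lambda,\lambda')\in R\}$. We call $R$ \emph{admissible} if it is closed, every $R(\lambda)$ is nonempty, and
\begin{equation}\label{eq:adm}
i(\lambda,\mu)=0\ \Longrightarrow\ i(\lambda',\mu')=0
\qquad(\lambda'\in R(\lambda),\ \mu'\in R(\mu)).
\end{equation}
In particular, two elements of $R(\lambda)$ never cross. We call $R$ \emph{faithful} if the converse implication also holds. These properties persist when $R$ is composed with a homeomorphism of surfaces.

Given $\omega\colon\teich(S)\to\teich(S')$, let $R_\omega$ be the set of pairs of laminations $(\lambda,\lambda')$ such that $x_k\to\lambda$ and $\omega(x_k)\to\lambda'$ for some sequence. This is a closed set.

\begin{lemma}[Mappings and relations]\label{lem:relation}
The mapping $\omega$ is weakly asymptotically conservative if and only if $\omega(x)\to\infty$ as $x\to\infty$ and $R_\omega$ is admissible. In that case {\rm(AC2)} implies that $R_\omega$ is faithful, and the converse holds when $\omega$ preserves the distance to the base point.
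\end{lemma}

\begin{proof}
Assume (AC1). A sequence $\bx$ converging to a lamination lies in $\Vis(\bx)$ by Lemma \ref{lem:gromov}. Hence $\omega(\bx)$ lies in $\Sq$ and tends to infinity. By compactness, $\omega(x)\to\infty$ as $x\to\infty$, and $R_\omega(\lambda)\ne\emptyset$. Lemma \ref{lem:gromov} turns (AC1) into \eqref{eq:adm}, and (AC2) into its converse.

Now assume that $\omega(x)\to\infty$ as $x\to\infty$ and that $R_\omega$ is admissible. Let $\bz\in\Vis(\bx)$, so that both sequences tend to infinity. If $\gromov{\omega(\bz)}{\omega(\bx)}<\infty$, pass to subsequences along which this product is bounded and all four sequences converge. Their limits violate \eqref{eq:adm}. The same argument for the pair $\bz,\bz$ gives $\omega(\bz)\in\Sq$, so (AC1) holds. The last assertion is proved in the same way, with the two spaces exchanged.
\end{proof}

\begin{lemma}[Comparison with an isometry]\label{lem:compare}
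Let $\omega$ be weakly asymptotically conservative, and let $h\colon S\to S'$ be a homeomorphism.
\begin{enumerate}
\item If $h(\lambda)\in R_\omega(\lambda)$ for a dense set of $\lambda$, then $\Vis(h(\bx))\subset\Vis(\omega(\bx))$ for all $\bx\in\Sq$. Equality holds if $R_\omega$ is faithful.
\item If this inclusion holds for all $\bx\in\Sq$, then $R_\omega(\alpha)=\{h(\alpha)\}$ for every curve $\alpha$, and $\gromov{\omega(x)}{h(x)}\to\infty$ as $x\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $R_\omega$ is closed, it contains the graph of $h$. Suppose $\by\in\Vis(h(\bx))$ and $\gromov{\omega(\bx)}{\by}<\infty$. Pass to subsequences along which the latter product is bounded and $\bx\to\lambda$, $\omega(\bx)\to\lambda'$, $\by\to h(\mu)$. Lemma \ref{lem:gromov} gives $i(\lambda,\mu)=0$ and $i(\lambda',h(\mu))\ne0$, contrary to \eqref{eq:adm}. The converse of \eqref{eq:adm} gives the reverse inclusion in the same way.

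(2) If $\lambda'\in R_\omega(\alpha)$, the inclusion and Lemma \ref{lem:gromov} give $\N(h(\alpha))\subset\N(\lambda')$. Hence $\lambda'=h(\alpha)$. Next, if $\bx$ converges to a lamination, then $h(\bx)\in\Vis(h(\bx))\subset\Vis(\omega(\bx))$. Every sequence tending to infinity has such a subsequence, which proves the last claim.
\end{proof}

The twice-punctured torus and the closed surface of genus two have the same Teichm\"uller spaces as the spheres with five and six punctures. With these replacements, all isometries in complexity at least two are induced by homeomorphisms \cite{Ro,EK}, and are determined by their action on curves. Lemma \ref{lem:compare}(2) therefore gives the uniqueness in Theorems \ref{thm:A} and \ref{thm:B}.

\section{Rigidity of asymptotically conservative mappings}\label{sec:A}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Make the replacements just described in both $S$ and $S'$. Let $\omega$ be asymptotically conservative, so that $R=R_\omega$ is admissible and faithful.

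Let $\alpha_1,\dots,\alpha_k$ be a pants decomposition of $S$, where $k=\cx(S)$. Choose curves $\beta_j$ crossing $\alpha_j$ and no other $\alpha_l$, and pick $\lambda_j\in R(\alpha_j)$ and $\mu_j\in R(\beta_j)$. Some piece $\nu_j$ of $\lambda_j$ crosses $\mu_j$, and it crosses no $\mu_l$ with $l\ne j$. Hence the $\nu_j$ are distinct and disjoint. Moreover, for $l\ne j$, the piece $\nu_l$ is not a boundary curve of $F(\nu_j)$, for then $\mu_l$ would cross $\nu_j$.

Take each closed $\nu_j$, and one curve in the interior of $F(\nu_j)$ for every other $j$. These are $k$ disjoint curves. If some $\nu_j$ were not closed, then $F(\nu_j)\ne S'$ because $k\ge2$, and one of its boundary curves would be a further disjoint curve. Since $\cx(S')\le k$, we conclude that $\cx(S')=k$ and that the $\nu_j$ form a pants decomposition.

A piece of any element of $R(\alpha_j)$ crosses no $\nu_l$, so it is one of them. It crosses no $\mu_l$ with $l\ne j$, so it is $\nu_j$. Thus $R(\alpha)$ is a single curve $\phi(\alpha)$ for every curve $\alpha$.

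The map $\phi\colon\X(S)\to\X(S')$ is simplicial. It is injective because $R$ is faithful and, given two distinct curves, some curve crosses exactly one of them. By \cite[Theorem 1]{Sh}, a simplicial embedding between the curve complexes of surfaces of equal complexity at least two, neither of which is a twice-punctured torus or closed of genus two, is induced by a homeomorphism $h$. Lemma \ref{lem:compare} gives $\Vis(\omega(\bx))=\Vis(h(\bx))$ for all $\bx\in\Sq$. Since the isometry $h$ commutes with $\Vis$, the mapping $\omega$ is close at infinity to $h$, and $h^{-1}$ is an inverse of $\omega$ up to closeness at infinity.
\end{proof}

\section{Necklaces}\label{sec:necklaces}
From here to the end of \S\ref{sec:degree}, $S$ and $n$ are as in Theorem \ref{thm:B}, and all relations are from $\PML(S)$ to itself.

\subsection{Necklaces and their diagonals}
Let $\Sigma$ be a sphere with $n$ marked points. If $S$ is a punctured sphere, identify it with $\Sigma$. If $S$ is closed, represent it as a double cover of $\Sigma$ branched over the marked points. An \emph{edge} is an embedded arc in $\Sigma$ that joins two distinct marked points and avoids the others. It defines a curve on $S$: the curve surrounding it in the first case, and its preimage in the second. Edges without a common point define disjoint curves. We use the same symbol for an edge and its curve.

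The edges of an embedded tree $\Gamma$ fill the part of $S$ lying over a regular neighborhood of $\Gamma$. This gives the following rule.
\begin{itemize}
\item[(T)] If $\Gamma$ has $n-1$ vertices, its edges fill $S$. If $\Gamma$ has $n-2$ vertices, then $\N(\Gamma)$ consists only of the edge disjoint from $\Gamma$.
\end{itemize}

Take an embedded circle through all marked points $v_j$, $j\in\mathbb Z/n$, listed in cyclic order, and let $c_j$ be its edge from $v_j$ to $v_{j+1}$. A sequence of curves $C=(c_j)$ obtained in this way, for any choice of circle and covering, is a \emph{necklace}. Homeomorphisms of $S$ act transitively on necklaces. By change of coordinates \cite{FM}, the filling chains are exactly the sequences of $n-2$ consecutive curves of necklaces. By (T), such a chain determines its necklace.

The subsurface $W_j=F(c_j,c_{j+1})$ is a one-holed torus or a disk with three punctures. We call two curves in it \emph{Farey neighbors} if they meet once or twice, respectively. The curves $c_j,c_{j+1}$ have two common Farey neighbors $b_j^+,b_j^-$, which we call \emph{diagonals} of $C$. They are the edges from $v_j$ to $v_{j+2}$ in the upper and lower hemisphere. Reflection in the circle induces a homeomorphism of $S$ that fixes each $c_j$ and exchanges $b_j^+$ with $b_j^-$. Resolving the crossings of $b_j^+\cup b_j^-$ yields two copies of $c_j$ or two copies of $c_{j+1}$, as we choose. Hence hyperbolic lengths satisfy
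\begin{equation}\label{eq:length}
\max\{\ell(b_j^+),\ell(b_j^-)\}>\max\{\ell(c_j),\ell(c_{j+1})\}.
\end{equation}

Let $H_j$ be the half twist about the edge $c_j$. On a closed surface this means its lift, the Dehn twist about $c_j$. The necklaces $H_j^{\pm1}(C)$ arise from $C$ by the two substitutions
\begin{equation}\label{eq:twist}
(c_{j-1},c_{j+1})\longmapsto(b_{j-1}^{\epsilon},b_j^{-\epsilon}),\qquad\epsilon=\pm .
\end{equation}

\subsection{The length of a chain}
For curves, the bound in the next lemma is due to Katayama and Kuno \cite{KK}, who also argue with arcs. We need it for laminations, together with the case of equality.

\begin{lemma}[Longest chains]\label{lem:chain}
Let $e_1,\dots,e_m$, $m\ge4$, be pieces such that $e_j$ crosses $e_k$ exactly when $|j-k|=1$. Then $m\le n-1$, and $e_3$ crosses $\partial F(e_1,e_2)$. If $m=n-1$, the following hold.
\begin{enumerate}
\item If $S$ is closed, then $F(e_1,e_2)$ is a one-holed torus and $e_1$ is a curve.
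\item If $S$ is a sphere, then $\chi(F(e_1,e_2))=-2$ and $e_m$ is a curve bounding a twice-punctured disk.
\end{enumerate}
\end{lemma}

\begin{proof}
The pieces are distinct, since no two cross the same members of the sequence. Put $Y_k=F(e_1,\dots,e_k)$ and $\chi_k=-\chi(Y_k)$.

Let $2\le k\le m-2$. The piece $e_{k+1}$ crosses $e_k$, which lies in the interior of $Y_k$, and $e_{k+2}$, which misses that interior. So it crosses $\partial Y_k$. Since its half-leaves are dense in it, it contains a geodesic arc properly embedded in $Y_k$. This arc is essential, and it misses the interior of $Y_{k-1}$ (or $Y_{k-1}$ itself, if that is a curve). Cutting $Y_k$ along it raises the Euler characteristic by one and creates no disk. Therefore
$$
\chi_{k-1}\le\chi_k-1\qquad(2\le k\le m-2).
$$
If $S$ is closed, then $\chi_2\ge1$ and $\chi_{m-2}\le2g-2=n-4$. If $S$ is a sphere, then $\chi_2\ge2$ and $\chi_{m-2}\le n-3$, because $Y_{m-2}$ is a proper subsurface. In both cases $m\le n-1$.

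If $m=n-1$, these bounds on $\chi_2$ and $\chi_{m-2}$ are attained. In the closed case this gives $\chi_2=1$ and $\chi_1=0$, hence (1). In the spherical case $\chi_2=2$, and the complement of $Y_{m-2}$ is a twice-punctured disk. Its boundary is the only piece missing the interior of $Y_{m-2}$, so it is $e_m$.
\end{proof}

\subsection{Recognition of necklaces}
We say that $R$ \emph{sends} the necklace $(c_j)$ \emph{to} the necklace $(e_j)$ if $R(c_j)=\{e_j\}$ for all $j$.

\begin{proposition}[Recognition]\label{prop:recognition}
Let $R$ be admissible and let $C=(c_j)$ be a necklace. If $R(c_1)\cup\dots\cup R(c_{n-2})$ fills, then $R$ sends $C$ to a necklace.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be the set of all pieces of elements of $R(c_j)$. Its members are disjoint, so it is finite. A member of $\Lambda_j$ can cross a member of $\Lambda_k$ only if $k\equiv j\pm1$ modulo $n$.

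The set $A=\Lambda_1\cup\dots\cup\Lambda_{n-2}$ is connected under crossing. Indeed, if $A'$ is a connected component, a boundary curve of $F(A')$ would cross no member of $A$. Hence $F(A')=S$ and $A'=A$.

Choose $u\in\Lambda_0$ and $u'\in\Lambda_{n-1}$. Each crosses some member of $A$. Take a shortest sequence $u,e_1,\dots,e_m,u'$ with $m\ge1$ and $e_j\in A$ in which consecutive terms cross. Assign to each $e_j$ an index $k\in\{1,\dots,n-2\}$ with $e_j\in\Lambda_k$. These indices start at $1$, end at $n-2$, and change by one at each step. Hence $m\ge n-2$.

By minimality no other terms cross, except possibly $u$ and $u'$. By Lemma \ref{lem:chain}, $u$ and $u'$ must cross. The same lemma, applied after deleting $u$, gives $m=n-2$. Put $e_0=u$ and $e_{n-1}=u'$. Then $e_j\in\Lambda_j$ for all $j$, and $e_j$ crosses $e_k$ exactly when $k\equiv j\pm1$. The equality case of Lemma \ref{lem:chain} applies to any $n-1$ consecutive terms, read in either direction. In particular every $e_j$ is a curve. Put $W'_j=F(e_j,e_{j+1})$.

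If $S$ is closed, each $W'_j$ is a one-holed torus. If $S$ is a sphere, each $e_j$ bounds a twice-punctured disk $D_j$, and only consecutive disks meet. So each puncture lies in at most two of the $n$ disks, and by counting in exactly two. The subsurface $W'_j$ contains $D_j\cup D_{j+1}$ and has at most three punctures, so $D_j$ and $D_{j+1}$ share a puncture for every $j$. It follows that they share exactly one, and that $W'_j$ is a disk with three punctures.

We next show that $e_j,e_{j+1}$ are Farey neighbors, by an argument of the kind used in \cite{Iv,Lu}. An essential arc in $W'_j$ with endpoints on $\partial W'_j$ is disjoint from exactly one curve in the interior of $W'_j$. For two disjoint arcs these curves are equal or Farey neighbors. Now $e_{j+2}$ and $e_{j-1}$ cross $\partial W'_j$, and they are disjoint because $n\ge5$. The first misses $e_j$ and the second misses $e_{j+1}$. This proves the claim.

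On a sphere, the geodesic arcs joining the two punctures of each $D_j$ thus form an embedded circle, so $(e_j)$ is a necklace. On a closed surface, $e_1,\dots,e_{n-2}$ is a filling chain, and (T) identifies $e_0,e_{n-1}$ with the other two curves of its necklace. Finally, an element of $R(c_j)$ crosses none of $e_{j+2},\dots,e_{j+n-2}$, so it equals $e_j$ by (T).
\end{proof}

\section{Rigidity from one chain}\label{sec:onechain}
This section proves the following.

\begin{proposition}[One chain suffices]\label{prop:onechain}
Let $R$ be admissible. Suppose that $R(c_1)\cup\dots\cup R(c_{n-2})$ fills for some filling chain. Then there is a homeomorphism $h$ of $S$ such that $R(\alpha)=\{h(\alpha)\}$ for a set of curves $\alpha$ dense in $\PML$.
\end{proposition}

We say that $R$ \emph{fixes} a set of curves if $R(\alpha)=\{\alpha\}$ for each member $\alpha$.

\subsection{Images of diagonals}

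\begin{lemma}[Trichotomy]\label{lem:tri}
Suppose that an admissible relation $R$ fixes the necklace $C$, and let $b=b_j^\epsilon$. One of the following holds.
\begin{itemize}
\item[(a)] $R(b)=\{b_j^+\}$ or $R(b)=\{b_j^-\}$.
\item[(b)] The curve $b$ belongs to a necklace that $R$ sends to $C$.
\item[(c)] $R(b)=\{\partial W_j\}$.
\end{itemize}
Case {\rm(c)} does not occur if $n\ge6$. If $n=5$, it does not occur for both $b_j^\epsilon$ and $b_{j+1}^{\epsilon'}$, whatever the signs.
\end{lemma}

\begin{proof}
Take $j=0$. Since $b$ misses $c_3,\dots,c_{n-2}$, every $\mu\in R(b)$ is supported in $W_0$, boundary included. If no such $\mu$ crosses $c_0$ or $c_1$, then (c) holds.

Suppose that $\mu$ crosses $c_1$. Let $C'$ be obtained from $C$ by replacing $(c_0,c_2)$ with $(b,b_1^{-\epsilon})$, as in \eqref{eq:twist}. Since $\N(c_3,\dots,c_{n-1})=\{c_1\}$, the chain $c_3,\dots,c_{n-1},b$ of $C'$ has filling image. By Proposition \ref{prop:recognition}, $R$ sends $C'$ to a necklace. Thus $R(b)=\{\mu\}$, and $\mu$ is a Farey neighbor of $c_1$. If $\mu$ does not cross $c_0$, then $\mu=c_0$. The image of $C'$ then agrees with $C$ in all places but possibly one, so it is $C$, and (b) holds.

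The same reasoning applies with $c_0$ and $c_1$ exchanged. If $\mu$ crosses both, it is a Farey neighbor of both, and (a) holds.

Let $n\ge6$ and suppose (c). The edge $e$ from $v_1$ to $v_4$ in the hemisphere opposite to $b$ misses $b$, $c_2$ and $c_5,\dots,c_{n-1}$. So a piece $\nu$ of an element of $R(e)$ crosses none of $\partial W_0$, $c_2$, $c_5,\dots,c_{n-1}$. If $\nu\subset W_0$, it crosses none of $c_2,\dots,c_{n-1}$. Otherwise it crosses none of $c_5,\dots,c_{n-1},c_0,c_1,c_2$. Both are filling chains, a contradiction.

Let $n=5$, so that $\partial W_k=c_{k+3}$. Renaming the hemispheres if necessary, suppose that $R(b_0^+)=\{c_3\}$ and $R(b_1^{\epsilon'})=\{c_4\}$. Since $b_0^+$ misses $b_1^-$, we have $\epsilon'=+$. Consecutive curves of the sequence
$$
b_0^+,\ b_4^-,\ b_3^+,\ b_2^-,\ b_1^+
$$
are disjoint, and $b_k^\pm$ misses $c_{k+3}$. Hence $R(b_4^-)\subset\N(c_2,c_3)=\{c_0\}$ and $R(b_2^-)\subset\N(c_4,c_0)=\{c_2\}$. Then $R(b_3^+)\subset\N(c_0,c_1,c_2)=\emptyset$, a contradiction.
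\end{proof}

In case (b), $R$ folds a neighboring necklace onto $C$. The closedness of $R$ limits this folding.

\begin{lemma}[An unfolded diagonal]\label{lem:unfold}
Suppose that an admissible relation $R$ sends some necklace to a necklace $E=(e_j)$. After composition with a homeomorphism of $S$, it fixes a necklace and one of its diagonals.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of necklaces that $R$ sends to $E$. We claim that $\mathcal F$ is finite. Otherwise there are necklaces $(c_j^k)_j\in\mathcal F$ and an index $j$ with $\ell(c_j^k)\to\infty$ as $k\to\infty$. Pass to limits $c_j^k\to\lambda$ and $c_{j+1}^k\to\mu$ in $\PML$. Since $i(c_j^k,c_{j+1}^k)\le2$, we have $i(\lambda,\mu)=0$. But $R$ is closed, so $e_j\in R(\lambda)$ and $e_{j+1}\in R(\mu)$. This contradicts \eqref{eq:adm}.

Choose a longest curve among all those occurring in members of $\mathcal F$. After shifting indices, it is the curve $c_1$ of some $C\in\mathcal F$. After composing $R$ with a homeomorphism, we may assume $E=C$. By \eqref{eq:length} there are diagonals $b_0^\epsilon$ and $b_1^{\epsilon'}$ longer than $c_1$. Neither satisfies (b) of Lemma \ref{lem:tri}, so one of them satisfies (a). Composing with the reflection if necessary, we arrange that it is fixed.
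\end{proof}

\subsection{Propagation}
We now enlarge the fixed set by adding curves that it determines. This is the method of Aramayona and Leininger \cite{AL2}. Let $G(C)$ be the group generated by the twists $H_j$ of a necklace $C$.

\begin{lemma}[Propagation]\label{lem:prop}
If an admissible relation $R$ fixes $C$ and one of its diagonals, then it fixes $f(C)$ and all its diagonals for every $f\in G(C)$.
\end{lemma}

\begin{proof}
By (T), if $R$ fixes the edges of an embedded tree with $n-2$ vertices, it also fixes the edge disjoint from that tree.

We may assume that $b_0^+$ is fixed. The tree $c_4,\dots,c_{n-1},b_0^+$ shows that $b_1^-$ is fixed. In the same way, $b_{j+1}^{-\epsilon}$ is fixed whenever $b_j^\epsilon$ is. In particular $b_3^-$ is fixed. The tree $c_2,b_3^-,c_5,\dots,c_{n-1}$ (just $c_2,b_3^-$ if $n=5$) shows that the edge $a$ from $v_1$ to $v_4$ in the upper hemisphere is fixed. The tree $a,c_3,\dots,c_{n-2}$ then shows that $b_0^-$ is fixed. It follows that all diagonals are fixed.

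By \eqref{eq:twist}, $R$ fixes each necklace $H_j^{\pm1}(C)$. It also fixes $c_{j-1}$, which is a diagonal of that necklace. The lemma follows by induction on the word length of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onechain}]
By Proposition \ref{prop:recognition} and Lemmas \ref{lem:unfold} and \ref{lem:prop}, after composing with a homeomorphism we may assume that $R$ fixes the $G(C)$-orbit of a necklace $C=(c_j)$ and its diagonals. If $S$ is a sphere or has genus two, then $G(C)$ is the mapping class group, and we are done.

Let $S$ be closed of genus $g\ge3$, and let $\delta,\delta'$ be the boundary curves of $F(c_1,c_2,c_3)$. Each meets $c_0$ and $c_4$ once and misses the other $c_j$. Those other curves fill the two sides of $\delta\cup\delta'$, so the elements of $R(\delta)$ are supported in $\delta\cup\delta'$. The covering involution exchanges $\delta$ and $\delta'$, and fixes the curve of every edge. Composing with it if necessary, we may assume that $\delta$ is a piece of an element of $R(\delta)$.

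The $2g$ curves
$$
c_2,\ c_3,\ c_4,\ \delta,\ c_0,\ c_{n-1},\ \dots,\ c_7
$$
form a filling chain, and their image fills. Let $C^*$ be its necklace. Proposition \ref{prop:recognition} gives $R(\delta)=\{\delta\}$. So $R$ fixes the finite set $A=C\cup\{b_2^+,\delta\}$.

The Dehn twists $T$ about $c_1,\dots,c_{2g},\delta$ are the Humphries generators of the mapping class group \cite{FM}. We claim that any admissible relation fixing $A$ also fixes $T^{\pm1}(A)$. By (T) it fixes $C^*$. Since $b_2^+$ is a diagonal of both $C$ and $C^*$, Lemma \ref{lem:prop} applies to both necklaces. The first application covers the images of $C\cup\{b_2^+\}$ under the twists about the $c_j$. The only other new curves are $T_{c_4}^{\pm1}(\delta)$, $T_\delta^{\pm1}(c_4)$ and $T_\delta^{\pm1}(c_0)$. These are covered by the second application, which proves the claim.

If $R$ fixes $f(A)$, the claim applied to $f^{-1}\circ R\circ f$ shows that $R$ fixes $fT^{\pm1}(A)$. Hence $R$ fixes the whole mapping class group orbit of $A$, which is dense.
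\end{proof}

\section{The degree and the complex of curves}\label{sec:degree}
Put $\X=\X(S)$ and $\tau=n-4\ge1$. Homology has rational coefficients, $\St(\alpha)$ is the closed star of a vertex, and simplicial maps may collapse edges.

\subsection{Homology of the complex of curves}
We use two known results.
\begin{itemize}
\item[(H1)] (Harer \cite[Theorem 3.5]{Ha}.) The complex $\X$ is homotopy equivalent to a wedge of $\tau$-spheres. For a surface $Y$ with at least one puncture, $\X(Y)$ is homotopy equivalent to a wedge of spheres of dimension $|\chi(Y)|-1$ in positive genus and $|\chi(Y)|-2$ in genus zero. The empty complex counts as $S^{-1}$.
\item[(H2)] (Broaddus \cite{Br}; Birman--Broaddus--Menasco \cite[Theorems 1 and 2]{BBM}.) The group $H_\tau(\X)$ is generated by the mapping class group orbit of one simplicial sphere, dual to the boundary of an associahedron. Its vertices correspond to the proper subchains of a filling chain $c_1,\dots,c_{n-2}$. Each vertex is a boundary curve of a regular neighborhood of its subchain.
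\end{itemize}
Every maximal simplex of this sphere has a vertex corresponding to a subchain of length one. The sphere therefore lies in $\bigcup_j\St(c_j)$.

\begin{lemma}[Essential maps]\label{lem:essential}
If a simplicial map $\phi\colon\X\to\X$ is nonzero on $H_\tau(\X)$, then $\phi(c_1),\dots,\phi(c_{n-2})$ fill for some filling chain.
\end{lemma}

\begin{proof}
Suppose that the curves $\phi(c_j)$ do not fill. The intersection of any nonempty family of the stars $\St(\phi(c_j))$ is then a cone. Its apex can be taken to be any essential boundary curve of a regular neighborhood of the corresponding curves. By the nerve theorem, the union of the stars is contractible. So $\phi$ kills the sphere of this chain. By (H2), this cannot happen for all chains.
\end{proof}

The next lemma is a local form of Harer's argument with links.

\begin{lemma}[Filling nearby]\label{lem:nearby}
Let $z$ be a $\tau$-cycle of $\X$ with vertices in a set $A$. If $z$ bounds in $\X$, then it bounds in $\bigcup_{\alpha\in A}\St(\alpha)$.
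\end{lemma}

\begin{proof}
The link of any nonempty simplex has no homology in degree $\tau$. For a sphere this holds by dimension. For a closed surface, the link is the join of the curve complexes of the complementary components $Y_l$. By (H1) its reduced homology lies in degree at most $\sum_l|\chi(Y_l)|-1=2g-3=\tau-1$.

Work in the barycentric subdivision, whose vertices are multicurves, and write $z=\partial w$. Call a multicurve \emph{bad} if it contains no member of $A$. Let $\sigma$ be a bad vertex of $w$ with as few components as possible. Nonempty subsets of $\sigma$ are bad, so $\sigma$ is the smallest vertex of each simplex of $w$ in which it occurs. The sum of these terms of $w$ is thus $\sigma*u$, where $u$ is a $\tau$-chain of multicurves strictly containing $\sigma$.

Since $\sigma$ does not occur in $z$, the chain $u$ is a cycle in the subdivided link. So $u=\partial v$ there. Replacing $\sigma*u$ by $v$ preserves $\partial w$, removes $\sigma$, and introduces only larger multicurves. After finitely many steps no bad vertex remains.
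\end{proof}

For $x\in\teich$, let $\X_L(x)$ be the full subcomplex on the curves with $\ext_x\le L$. It is nonempty if $L$ exceeds a constant depending only on $S$. Recall Minsky's inequality $i(\lambda,\mu)^2\le\ext_x(\lambda)\ext_x(\mu)$. We use ordered simplicial chains on $\X$.

\begin{lemma}[Short curves]\label{lem:short}
Consider the singular simplices $\sigma$ of $\teich$ of dimension at most $\tau$ and diameter at most one. There are a constant $L$ and an augmentation-preserving chain map $P$, from the chains on these simplices to the chains of $\X$, such that $P(\sigma)$ lies in $\X_L(x)$ for every point $x$ of $\sigma$.
\end{lemma}

\begin{proof}
We first show that for each $M\ge1$ there is $M'\ge M$ such that, for all $x$, every reduced cycle of degree less than $\tau$ in $\X_M(x)$ bounds in $\X_{M'}(x)$. If some curve has extremal length less than $1/M$ at $x$, then $\X_M(x)$ is a cone by Minsky's inequality. Otherwise, by Mumford's compactness theorem, a mapping class moves $x$ into a fixed compact set. For $x$ in that set, all the $\X_M(x)$ lie in one finite subcomplex. By (H1), its reduced cycles of degree less than $\tau$ bound in a larger finite subcomplex. This gives $M'$.

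Define $P$ on points by choosing a curve of least extremal length. If $P$ has been defined in degrees below $k\le\tau$, choose $x\in\sigma$ and fill $P(\partial\sigma)$ as above. Extremal lengths vary by a factor of at most $e^2$ on $\sigma$, so the constants remain uniform.
\end{proof}

\subsection{A sphere of ending laminations}
An \emph{ending lamination} is a minimal lamination that crosses every curve. A measured lamination not crossing it has it as its support. The space $\EL(S)$ of ending laminations carries the quotient topology from the corresponding subset of $\PML$. It is metrizable. The quotient map has compact convex cells as fibers, and preimages of compact sets are compact \cite[\S1]{Ga}.

\begin{lemma}[A test class]\label{lem:test}
There are a compact set $K\subset\PML$ and a continuous map $\Psi\colon\overline{\teich}\to\mathbb R^{\tau+1}$ with the following properties.
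\begin{enumerate}
\item $|\Psi|=1$ on $K$. If $\lambda\in K$ and $i(\lambda,\mu)=0$, then $\mu\in K$ and $\Psi(\mu)=\Psi(\lambda)$.
\item If $V$ is an open neighborhood of $K$ in $\overline{\teich}$ on which $\Psi\ne0$, then
$\Psi_*\colon H_\tau(V\cap\teich)\to H_\tau(\mathbb R^{\tau+1}-\{0\})$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Gabai \cite{Ga} proved that the ending lamination space of the $n$-punctured sphere is the N\"obeling space of dimension $n-4=\tau$. Every compact metric space of dimension $\tau$ embeds in it, and in particular $S^\tau$ does.

If $S$ is closed, lift laminations under a double cover $S\to\Sigma$. Lifting is continuous on measured laminations and doubles intersection numbers. The lift of an ending lamination $\lambda$ is again one. Otherwise its closed leaves and the boundaries of the subsurfaces filled by its pieces would form a nonempty invariant multicurve, and this would give a curve on $\Sigma$ not crossing $\lambda$. So lifting is a continuous injection of ending lamination spaces. Thus $\EL(S)$ contains an embedded $S^\tau$ in both cases.

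Let $K$ be its preimage in $\PML$, and extend the projection $K\to S^\tau\subset\mathbb R^{\tau+1}$ to $\Psi$ by Tietze's theorem. Then (1) holds. By the Vietoris--Begle theorem, the generator of $H^\tau(\mathbb R^{\tau+1}-\{0\})$ pulls back to a nonzero \v Cech class on $K$. Hence its pullback to $V$ is nonzero. Since $V$ is a manifold with boundary and $V\cap\teich$ is its interior, (2) follows.
\end{proof}

\subsection{Mappings of nonzero degree}

\begin{proposition}[The degree detects a chain]\label{prop:degree}
Let $\omega\colon\teich\to\teich$ be continuous and weakly asymptotically conservative, with $\deg\omega\ne0$. Then $R_\omega(c_1)\cup\dots\cup R_\omega(c_{n-2})$ fills for some filling chain.
\end{proposition}

\begin{proof}
Write $R=R_\omega$.

\medskip
\noindent{\bf Step 1: a simplicial map.}
The mapping $\omega$ is continuous and surjective, so every lamination lies in some $R(\lambda)$. Suppose that for some curve $\alpha$, an element of $R(\alpha)$ is supported on an ending lamination. By \eqref{eq:adm} and the connectedness of $\X$, all values of $R$ at all curves have this same support. By density of curves, closedness and \eqref{eq:adm}, so do all values of $R$. This is impossible.

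Choose $\mu_\alpha\in R(\alpha)$ for each curve $\alpha$. Let $\phi(\alpha)$ be a closed leaf of $\mu_\alpha$, or a boundary curve of the subsurface filled by one of its pieces. Then
\begin{equation}\label{eq:phi}
\N(\mu_\alpha)\subset\N(\phi(\alpha)).
\end{equation}
If $\alpha$ and $\beta$ are disjoint, two applications of \eqref{eq:phi} show that $\phi(\alpha)$ and $\phi(\beta)$ do not cross. So $\phi$ is simplicial. By \eqref{eq:phi} and Lemma \ref{lem:essential}, it suffices to show that $\phi$ is nonzero on $H_\tau(\X)$.

\medskip
\noindent{\bf Step 2: control near $K$.}
Take $L,P$ from Lemma \ref{lem:short} and $K,\Psi$ from Lemma \ref{lem:test}. For $x\in\teich$, let $B(x)$ be the set of vertices of the stars $\St(\phi(\alpha))$, where $\alpha$ runs over the vertices of $\X_L(x)$. We claim that $K$ has an open neighborhood $V$ on which $|\Psi|>9/10$ and such that
\begin{equation}\label{eq:control}
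|\Psi(\beta)-\Psi(\omega(x))|<1/10\qquad(x\in\omega^{-1}(V),\ \beta\in B(x)).
\end{equation}
Otherwise there are $x_k$, $\alpha_k\in\X_L(x_k)$ and $\beta_k\in\St(\phi(\alpha_k))$ violating \eqref{eq:control}, with $\omega(x_k)\to\lambda'\in K$. By continuity of $\omega$, $x_k\to\infty$. Pass to limits
$$
x_k\to\lambda,\quad\alpha_k\to a,\quad\mu_{\alpha_k}\to\mu,\quad\phi(\alpha_k)\to\nu,\quad\beta_k\to b .
$$
Write $x_k=r_{\lambda_k}(t_k)$ with $\ext_{x_0}(\lambda_k)=1$. Minsky's inequality gives $i(\lambda_k,\alpha_k)^2\le Le^{-2t_k}$, so $i(\lambda,a)=0$. As $\lambda'\in R(\lambda)$ and $\mu\in R(a)$, we get $i(\lambda',\mu)=0$. By construction $i(\mu,\nu)=i(\nu,b)=0$. Three applications of Lemma \ref{lem:test}(1) give $\Psi(b)=\Psi(\lambda')$, a contradiction.

\medskip
\noindent{\bf Step 3: an essential cycle.}
The map $\omega\colon\omega^{-1}(V)\to V\cap\teich$ is a proper map of oriented manifolds, of degree $\deg\omega$ over every component. Pulling back compactly supported cohomology and applying Poincar\'e duality gives a transfer on homology, whose composite with $\omega_*$ is multiplication by $\deg\omega$. So $\omega_*$ is surjective. By Lemma \ref{lem:test}(2), there is a singular $\tau$-cycle $y$ in $\omega^{-1}(V)$ such that $\Psi\omega(y)$ does not bound in $\mathbb R^{\tau+1}-\{0\}$. Subdivide $y$ until each simplex has diameter at most one and its image under $\Psi\omega$ has diameter less than $1/10$.

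For each face $\sigma$ of a simplex of $y$, including the simplex itself, let $Q(\sigma)$ be the convex hull of $\Psi\omega(\sigma)$ and the sets $\Psi(B(x))$, $x\in\sigma$. By \eqref{eq:control}, $Q(\sigma)$ lies within $1/5$ of a point of norm greater than $9/10$. So it avoids the origin.

Let $\Theta$ be the chain map sending an ordered simplex of $\X$ to the affine simplex on the $\Psi$-images of its vertices. On the faces of $y$, both $\Psi\omega$ and $\Theta\phi P$ are carried by the acyclic carrier $Q$. Hence, for $z=\phi P(y)$, the cycle $\Theta(z)$ is homologous to $\Psi\omega(y)$ in $\mathbb R^{\tau+1}-\{0\}$.

Suppose that $z$ bounds in $\X$. By Lemma \ref{lem:nearby}, $z=\partial w$ where each simplex of $w$ lies in the star of a vertex of $z$. The vertices of such a simplex belong to a single $B(x)$, with $x$ in the support of $y$. So $\Theta(w)$ avoids the origin, and $\Theta(z)$ bounds in $\mathbb R^{\tau+1}-\{0\}$. This contradiction shows that $\phi_*[P(y)]\ne0$.
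\end{proof}

\subsection{Proofs of Theorem \ref{thm:B} and the corollaries}

\begin{proof}[Proof of Theorem \ref{thm:B}]
A continuous $\omega$ is proper by Lemma \ref{lem:relation}.

Assume (2). If some $\mu$ crossed no element of $\bigcup_jR_\omega(c_j)$, then by Lemma \ref{lem:gromov} and compactness a sequence converging to $\mu$ would lie in every $\Vis(\omega(\mathbf r(c_j)))$. So $\bigcup_jR_\omega(c_j)$ fills. By Proposition \ref{prop:degree}, condition (3) also gives a chain with this property. In both cases (1) follows from Proposition \ref{prop:onechain} and Lemma \ref{lem:compare}(1).

Assume (1), and let $h$ induce $\xi$. By Lemma \ref{lem:compare}(2), $\gromov{\omega(x)}{\xi(x)}\to\infty$, and $\omega(\mathbf r(c_j))$ converges to $h(c_j)$ for any filling chain. An accumulation point of a common element of the sets in (2) would cross none of the $h(c_j)$. Hence (2) holds.

Finally, identify $\teich$ with the vector space of integrable holomorphic quadratic differentials at $x_0$, so that lines through the origin are geodesics. If the straight segment from $\omega(x)$ to $\xi(x)$ contains the origin, then $\gromov{\omega(x)}{\xi(x)}=0$. So for continuous $\omega$, the restrictions of $\omega$ and $\xi$ to a large sphere are homotopic in $\teich-\{x_0\}$. Thus $\deg\omega=\deg\xi=\pm1$.
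\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homeo}]
Apply Theorem \ref{thm:B} to $\omega$ if it satisfies (AC1). If it satisfies (AC2), then $\omega^{-1}$ satisfies (AC1), so $\gromov{\omega^{-1}(y)}{\eta(y)}\to\infty$ for an isometry $\eta$. Isometries change Gromov products by a bounded amount, so $\xi=\eta^{-1}$ works.
\end{proof}

The \emph{cone} on a map $f\colon\PML(S)\to\PML(S')$ is the mapping $r_\lambda(t)\mapsto r_{f(\lambda)}(t)$. Its relation at infinity is the closure of the graph of $f$.

\begin{proof}[Proof of Corollary \ref{cor:PML}]
The cone on $f$ is continuous and has the same degree as $f$. It is weakly asymptotically conservative by Lemma \ref{lem:relation}. If the degree is nonzero, Theorem \ref{thm:B} and Lemma \ref{lem:compare}(2) show that $f$ agrees with a homeomorphism of $S$ on all curves. By continuity they agree everywhere.
\end{proof}

\section{Examples}\label{sec:examples}
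Let $S$ be any surface with $\cx(S)\ge2$.

\subsection{Targets of larger complexity}\label{subsec:ex1}
We use the construction of adding a puncture, which is familiar for curve complexes \cite{RS}. By Birman and Series \cite{BS}, some open disk in $S$ misses all simple closed geodesics. Remove its center to obtain $S'$, so that $\cx(S')=\cx(S)+1$. Each curve $\alpha$ of $S$ gives a curve $\alpha'$ of $S'$, and $i(\alpha',\beta')=i(\alpha,\beta)$.

Give $S'$ its conformal hyperbolic metric. The Schwarz lemma gives $\ell(\alpha)\le\ell(\alpha')$. The ratio $\ell(\alpha')/\ell(\alpha)$ is bounded, because the simple closed geodesics of $S$ lie in a compact subset of $S'$. Hence the closure of the set of pairs $(\alpha,\alpha')$ is a faithful admissible relation $R$. Choose $f(\lambda)\in R(\lambda)$ for each $\lambda$. By Lemma \ref{lem:relation}, the cone on $f$ is asymptotically conservative. So Theorem \ref{thm:A} fails for $\cx(S')=\cx(S)+1$.

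\subsection{The inclusion can be strict}\label{subsec:ex2}
Let $\alpha,\beta$ be distinct disjoint curves, and put $J=\{[\alpha+s\beta]\mid0\le s\le1\}$. Let $x_k=r_{[\alpha+\beta]}(k)$ and $J_k=\{r_\lambda(k)\mid\lambda\in J\}$. Choose disjoint small balls $B_k$ about $x_k$ that converge to $[\alpha+\beta]$ in $\overline{\teich}$. Let $\omega$ be a continuous mapping which is the identity outside these balls, maps $B_k$ into $B_k\cup J_k$, and sends $x_k$ to $r_\alpha(k)$.

Then $R_\omega(\lambda)=\{\lambda\}$, except that $R_\omega([\alpha+\beta])=J$. This relation is admissible, and Lemma \ref{lem:compare} gives $\Vis(\by)\subset\Vis(\omega(\by))$ for all $\by\in\Sq$. For the sequence $(x_k)$ the inclusion is strict, because some curve crosses $\beta$ and misses $\alpha$.

\subsection{A filling image is not enough}\label{subsec:ex3}
Let $\gamma_0,\dots,\gamma_3$ be a path in $\X(S)$ whose endpoints fill. A uniquely ergodic ending lamination $\lambda_0$ satisfies $\N(\lambda_0)=\{\lambda_0\}$. So it has open neighborhoods $U_0\subset U_1\subset U_2$ in $\PML$, with $\overline{U_2}\ne\PML$, such that $\N(\lambda)\subset U_{j+1}$ for $\lambda\in\overline{U_j}$ and $j=0,1$. Put $U_{-1}=\emptyset$ and $U_3=\PML$, and let $f=\gamma_j$ on $U_j-U_{j-1}$.

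In the closure of the graph of $f$, the indices of the values at two non-crossing laminations differ by at most one. Hence the cone on $f$ is weakly asymptotically conservative. It sends the rays of a curve in $U_0$ and a curve outside $U_2$ to the rays of the filling pair $\gamma_0,\gamma_3$. Yet its whole image consists of four rays.

\end{document}
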